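\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the number of edges of triangle-free\\ matchstick graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{matchstick graph} is a graph drawn in the plane without crossings so that every edge is a segment of length one. Geh\'er, Pach, Swanepoel and T\'oth conjectured that a triangle-free matchstick graph on $n$ vertices has at most $2n-\sqrt{2n}+O(1)$ edges.

First, we disprove this conjecture by constructing such graphs with more than $2n-\sqrt{10n/7}-8$ edges, for every $n$.

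Second, we show that every triangle-free matchstick graph on $n$ vertices has fewer than $2n-\sqrt{n}$ edges. The coefficient of $\sqrt n$, previously known to lie between $0.357$ and $1.415$, is therefore between $1$ and $1.196$.
\end{abstract}

\section{Introduction}

A \emph{matchstick graph} is a plane graph all of whose edges are straight segments of length one. If, in addition, any two vertices are at distance at least one, it is called a \emph{penny graph}. Harborth~\cite{H74} showed that the largest number of edges of a penny graph on $n$ vertices is $\lfloor 3n-\sqrt{12n-3}\rfloor$, and Lavoll\'ee and Swanepoel~\cite{LS24} proved that the answer is the same for matchstick graphs.

The two classes behave differently when triangles are forbidden. For penny graphs, Swanepoel~\cite{S09} conjectured that pieces of the square grid, with $\lfloor 2n-2\sqrt n\rfloor$ edges, are optimal. Eppstein~\cite{E18} obtained an upper bound of the form $2n-c\sqrt n$ from the isoperimetric inequality, and a proof of the conjecture was recently announced by Stewart~\cite{St26}. A matchstick graph, however, can have rhombus faces of arbitrarily small area, and these make it possible to beat the grid. This was discovered by Geh\'er, Pach, Swanepoel and T\'oth~\cite{GPST}, who raised the following question.

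\begin{problem}
How large is $e(n)$, the maximum number of edges over all triangle-free matchstick graphs with $n$ vertices?
\end{problem}

They proved that
\begin{equation}\label{eq:old}
\left\lfloor 2n-\sqrt{2n-\tfrac74}-\tfrac32\right\rfloor\le e(n)\le 2n-\frac{\sqrt2}{5}\sqrt n .
\end{equation}
The lower bound comes from rhombus tilings of centrally symmetric convex polygons, and the upper bound from counting chains of rhombi, as in~\cite{GT}. As reported in \cite[Section~4]{GPST}, Winkler has since replaced the coefficient $\sqrt2/5$ by $4\sqrt5/25=0.357\ldots$; we know of no better bound. In the same section it is conjectured that $e(n)\le 2n-\sqrt{2n}+O(1)$, and it is suggested that the lower bound in~\eqref{eq:old} may be the exact value. We improve both bounds. In particular, the conjecture is false.

\begin{theorem}\label{thm:main}
For every $n\ge1$, we have
\[ 2n-\sqrt{\frac{10}{7}}\,\sqrt n-8\;<\;e(n)\;<\;2n-\sqrt n . \]
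\end{theorem}

Here $\sqrt{10/7}=1.195\ldots$. We do not determine the optimal coefficient of $\sqrt n$.

Pentagons are the key to both bounds. By Euler's formula, each pentagonal face costs half an edge, so one might expect extremal graphs to avoid them. On the other hand, an equilateral pentagon can cover four edges of a steep zigzag while adding only one edge to the outer boundary. Our construction uses $\Theta(\sqrt n)$ pentagons in this way. For the upper bound we sweep the drawing in a random direction, and show that the number of rhombi gained from a single pentagon is at most a small multiple of the length of the outer boundary.

\section{Matchstick graphs with pentagonal faces}

This section contains the proof of the lower bound in Theorem~\ref{thm:main}.

We use the construction of \cite[Proposition~3]{GPST} as a building block. Let $p_0p_1\dots p_r$ be a path whose steps $u_c=p_c-p_{c-1}$ are distinct unit vectors that lie in an open half-circle, in clockwise or in counterclockwise order. Put $p_{a,c}=p_0+u_a+\dots+u_c$, so that $p_{1,c}=p_c$ and $p_{c+1,c}=p_0$. To \emph{fill} the path, we add the $\binom r2$ points $p_{a,c}$ with $2\le a\le c\le r$ in lexicographic order, and join $p_{a,c}$ to the two earlier points $p_{a-1,c}$ and $p_{a,c-1}$. The result is a matchstick graph, namely a rhombus tiling of the convex polygon bounded by the path and by its reflection in the midpoint of $p_0p_r$. This polygon lies on the side towards which the path turns. If $r\le1$, nothing is added.

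\begin{proposition}\label{prop:lower}
Let $j,k\ge1$ be integers, and let
\[ N(j,k)=(4j+1)(k+1)+\binom k2+(j-1)^2 . \]
Then $e(n)\ge 2n-2j-k-3$ whenever $1\le n\le N(j,k)$.
\end{proposition}

\begin{proof}
The four unit vectors
\[
z_1=\Bigl(\tfrac16,\tfrac{\sqrt{35}}6\Bigr),\quad
z_2=\Bigl(\tfrac13,\tfrac{\sqrt8}3\Bigr),\quad
z_3=\Bigl(\tfrac13,-\tfrac{\sqrt8}3\Bigr),\quad
z_4=\Bigl(\tfrac16,-\tfrac{\sqrt{35}}6\Bigr)
\]
have sum $(1,0)$. Let $q_0q_1\dots q_{4j}$ be the zigzag that starts at the origin and takes the steps $z_1,z_2,z_3,z_4$, repeated $j$ times. Its \emph{valleys} $q_0,q_4,\dots,q_{4j}$ follow each other at unit distances along a horizontal line, and so do its \emph{peaks} $q_2,q_6,\dots,q_{4j-2}$. Let $v_1=\dots=v_k=(0,1)$, and define the points
\begin{equation}\label{eq:vertices}
q_{i,t}=q_i+v_1+\dots+v_t\qquad(0\le i\le 4j,\ 0\le t\le k).
\end{equation}
Let $G_0$ be the graph on these points consisting of all edges $q_{i,t}q_{i+1,t}$ and $q_{i,t}q_{i,t+1}$, the \emph{bottom path} $q_{0,0}q_{4,0}\dots q_{4j,0}$, and the \emph{top path} $q_{2,k}q_{6,k}\dots q_{4j-2,k}$. See Figure~\ref{fig:strip}. Since the zigzag is the graph of a function, its vertical translates are disjoint, and $G_0$ is a matchstick graph. It has $n_0=(4j+1)(k+1)$ vertices and
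\[ 4j(k+1)+(4j+1)k+j+(j-1)=2n_0-2j-k-3 \]
edges. We call $q_{0,0}q_{0,1}\dots q_{0,k}$ the \emph{left path}. Each of the bottom, top and left paths is the intersection of the drawing with a supporting line, so it has an \emph{outer side}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4,line join=round]
\foreach \i in {0,...,3}{
  \draw[fill=black!15] (\i,0)--++(0.1667,0.986)--++(0.3333,0.943)
     --++(0.3333,-0.943)--++(0.1667,-0.986)--cycle;}
\foreach \i in {0,...,2}{
  \draw[fill=black!15] (\i+0.5,3.929)--++(0.3333,-0.943)--++(0.1667,-0.986)
     --++(0.1667,0.986)--++(0.3333,0.943)--cycle;}
\foreach \i in {0,...,3}{
  \foreach \t in {0,1,2}{
    \draw (\i,\t)--++(0.1667,0.986)--++(0.3333,0.943)
       --++(0.3333,-0.943)--++(0.1667,-0.986);}
  \foreach \x/\y in {0/0,0.1667/0.986,0.5/1.929,0.8333/0.986,1/0}{
    \draw (\i+\x,\y)--++(0,2);
    \foreach \t in {0,1,2}{\fill (\i+\x,\y+\t) circle (1.1pt);}}}
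\draw[line width=1.8pt] (4,0)--(0,0)--(0,2);
\draw[line width=1.8pt] (0.5,3.929)--(3.5,3.929);
\end{tikzpicture}
\caption{The graph $G_0$ for $j=4$ and $k=2$, with its pentagons shaded. The three bold paths are bent slightly and then filled on their outer sides.}
\label{fig:strip}
\end{figure}

The drawing of $G_0$ is flexible. Keep $q_0$ and $q_2$ fixed, and rotate by independent small angles the unit vectors between consecutive valleys, the unit vectors between consecutive peaks, and $v_1,\dots,v_k$. For odd $i$, the unit circles around $q_{i-1}$ and $q_{i+1}$ cross transversally at $q_i$, because $z_1,z_2$ are not parallel and neither are $z_3,z_4$. Hence $q_i$ can follow the motion continuously, and \eqref{eq:vertices} still gives a drawing with unit edges. For small angles it has no crossings. We choose the angles so that each of the three paths turns strictly towards its outer side at all of its interior vertices, and we fill the three paths.

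As the angles tend to zero, the polygon attached to a path shrinks to the original segment and its two end angles tend to zero, while it stays on the outer side of the path. In the original drawing, every edge not on this segment either misses it or leaves it at a positive angle on the inner side. Thus, for small angles, each polygon meets $G_0$ only along its path, and two of the polygons have at most the point $q_{0,0}$ in common. We obtain a matchstick graph $G$ with
\[ n_0+\binom k2+\binom j2+\binom{j-1}2=N(j,k) \]
vertices. Each new vertex came with two new edges, so $G$ has $2N(j,k)-2j-k-3$ edges.

Since $\arcsin\frac13<20^\circ$, we may assume that every edge of $G$ is within $20^\circ$ of being horizontal or vertical. Among any three edges there are then two whose lines make an angle of at most $40^\circ$. Hence $G$ contains no equilateral triangle, so it is triangle-free.

To deal with $n<N(j,k)$, it is enough to show that the vertices of $G$ can be deleted one by one, losing at most two edges each time. First delete the vertices of the fillings, in reverse order. Then delete the columns $\{q_{i,0},\dots,q_{i,k}\}$ for $i=0,1,\dots,4j$, going downwards if $4\mid i$ and upwards otherwise. When $q_{i,t}$ is deleted, it has at most one remaining neighbor besides $q_{i+1,t}$.
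\end{proof}

Given $n$, let $j=\lceil\sqrt{2n/35}\,\rceil$ and $k=3j$. Then $N(j,k)=\frac{35}2j^2+\frac72j+2>n$, and Proposition~\ref{prop:lower} gives
\[ e(n)\ge 2n-5j-3>2n-\sqrt{10n/7}-8, \]
as claimed in Theorem~\ref{thm:main}. Already $j=1$ and $k=3$ give $e(23)\ge38$, whereas the lower bound in~\eqref{eq:old} is $37$ for $n=23$.

\section{The number of rhombus faces}

We turn to the upper bound in Theorem~\ref{thm:main}. The square root is subadditive and the bound is clear for trees, so let $G$ be a connected triangle-free matchstick graph that contains a cycle and has $n$ vertices and $e$ edges. The \emph{length} of a face is the length of its boundary walk. Let $b$ be the length of the unbounded face, let $f_\ell$ be the number of bounded faces of length $\ell$, and put
\[ S=\sum_{\ell\ge5}(\ell-4)f_\ell . \]
Every bounded face has length at least $4$, and those of length $4$ are rhombi. From now on, the word \emph{rhombus} refers only to these faces.

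\begin{proposition}\label{prop:rhombi}
We have $f_4\le (b+S)^2/4$.
\end{proposition}

This implies the upper bound. Indeed, let $f=\sum_\ell f_\ell$ and $m=(b+S)/2$. From $2e=b+4f+S$ and Euler's formula $n-e+f=1$, we get $e=2n-(m+2)$ and $n=f+m+1$. Since $f\le f_4+S\le m^2+2m$, it follows that $n<(m+2)^2$, that is, $e<2n-\sqrt n$.

\medskip

When a monotone path is pushed across a rhombus, two of its edges change places, so rhombi can be counted by inversions in the sequence of slopes. This idea is classical in the study of rhombus tilings~\cite{K93,El97}, and it appears in~\cite[Section~3]{GPST} as the convexity number of a path. We modify it in two ways. Each edge is weighted by its horizontal extent, so that the total weight does not change when we cross a face of any shape. Also, we only count inversions between edges with close directions. The rhombi that are undercounted as a result are paid for by their area.

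Write $x_+=\max\{x,0\}$. For unit vectors $u,v$ making an angle $\psi\in[0,\pi]$, define
\[ w(u,v)=w(\psi)=\bigl(1-|u-v|\bigr)_+=\bigl(1-2\sin\tfrac\psi2\bigr)_+ . \]
This is positive exactly when $\psi<\pi/3$. Let $\theta$ be a uniformly random unit vector, and let $\E$ denote expectation with respect to $\theta$. Direct integration gives $2\,\E(\ip u\theta\ip v\theta)_+=\frac1\pi((\pi-\psi)\cos\psi+\sin\psi)$. Together with $\sin\psi\ge\psi\cos\psi$ and the Cauchy--Schwarz inequality, this shows that
\begin{equation}\label{eq:plus}
\cos\psi\le 2\,\E\bigl(\ip u\theta\ip v\theta\bigr)_+\le1 .
\end{equation}
With $c=|\ip uv|$, the same formula gives
\begin{equation}\label{eq:abs}
2\,\E\bigl|\ip u\theta\ip v\theta\bigr|=\frac2\pi\Bigl(c\arcsin c+\sqrt{1-c^2}\Bigr)\le\frac2\pi+\Bigl(1-\frac2\pi\Bigr)c^2 .
\end{equation}
The inequality in \eqref{eq:abs} is an equality for $c=0$ and $c=1$, and it holds in between because the middle expression is convex in $c^2$: its derivative with respect to $c^2$ is $\frac{\arcsin c}{\pi c}$.

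With probability one, the vertices of $G$ have distinct inner products with $\theta$. For such a $\theta$, choose coordinates in which $\theta$ points horizontally to the right. The projection of $G$ to the $x$-axis is an interval $I$, whose length we denote by $W=W(\theta)$. The vertical lines through the vertices cut the faces other than the rhombi, including the unbounded face, into open pieces. The bounded pieces are called \emph{cells}; they are trapezoids or triangles. For a cell $C$, let $\mu(C)$ be its horizontal width, and let $w(C)=w(u,v)$, where $u$ and $v$ are the right-pointing unit vectors along its lower and upper sides. The \emph{cost} of a face $H$ other than a rhombus, and the \emph{weight} of a rhombus $R$ with right-pointing side vectors $u,v$, are
\[ c_\theta(H)=\sum_{C\subseteq H}\mu(C)\bigl(1+w(C)\bigr)\qquad\text{and}\qquad \omega_\theta(R)=w(u,v)\ip u\theta\ip v\theta . \]

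Let $u_1,\dots,u_b$ be the steps of the boundary walk of the unbounded face, traversed with this face on the right, and let $\psi_{ij}\in[0,\pi]$ be the angle between $u_i$ and $u_j$. Note that $\sum_i u_i=0$. Finally, let $b_0$ be the perimeter of the convex hull of $G$, and set
\[ \rho=\frac{23}8+\frac5{4\pi}=3.2728\ldots \]
We need four lemmas.

\begin{lemma}\label{lem:sweep}
For every $\theta$ as above,
\[ 2\sum_R\omega_\theta(R)\le\frac12\sum_{i,j=1}^b w(\psi_{ij})\bigl(\ip{u_i}\theta\ip{u_j}\theta\bigr)_+ + W\sum_H c_\theta(H), \]
where $R$ runs over the rhombi and $H$ over all other faces.
\end{lemma}

\begin{lemma}\label{lem:cost}
We have $b_0\le b$. If $H$ is the unbounded face, then $\E[Wc_\theta(H)]\le b_0(b-b_0)/\pi$. If $H$ is a bounded face of length $\ell\ge5$, then $\E[Wc_\theta(H)]\le\rho(\ell-4)b_0/4$.
\end{lemma}

\begin{lemma}\label{lem:area}
The total area of the bounded faces is at most $\frac14\sum_{i,j=1}^b\bigl(1-\frac{\psi_{ij}}\pi\bigr)\sin\psi_{ij}$.
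\end{lemma}

\begin{lemma}\label{lem:calculus}
The following inequalities hold:
\begin{align}
w(\psi)\cos\psi+\tfrac65\sin\psi&\ge1 &&(0\le\psi\le\pi/2),\label{eq:below}\\
w(\psi)+\tfrac65\bigl(1-\tfrac\psi\pi\bigr)\sin\psi&\le0.53+0.52\cos\psi+\tfrac18\sin^2\psi &&(0\le\psi\le\pi).\label{eq:above}
\end{align}
\end{lemma}

We first deduce Proposition~\ref{prop:rhombi}, and prove the lemmas afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:rhombi}]
Let $R$ be a rhombus, and choose its side vectors $u,v$ so that their angle $\psi$ is at most $\pi/2$. Then $\omega_\theta(R)\ge w(\psi)(\ip u\theta\ip v\theta)_+$, and $R$ has area $\sin\psi$. By \eqref{eq:plus} and \eqref{eq:below},
\[ 1\le 2\,\E\,\omega_\theta(R)+\tfrac65\operatorname{area}(R). \]
Sum this over all rhombi. Lemmas~\ref{lem:sweep}, \ref{lem:cost} and~\ref{lem:area} and the upper bound in~\eqref{eq:plus} yield
\[ 4f_4\le\sum_{i,j=1}^b\Bigl(w(\psi_{ij})+\tfrac65\bigl(1-\tfrac{\psi_{ij}}\pi\bigr)\sin\psi_{ij}\Bigr)+\frac4\pi b_0(b-b_0)+\rho b_0S . \]
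Regarding the $u_i$ as complex numbers, we have
\[ \sum_{i,j}\cos\psi_{ij}=\Bigl|\sum_iu_i\Bigr|^2=0\qquad\text{and}\qquad\sum_{i,j}\sin^2\psi_{ij}=\frac{b^2}2-\frac12\Bigl|\sum_iu_i^2\Bigr|^2\le\frac{b^2}2 . \]
By \eqref{eq:above}, the double sum in the bound for $4f_4$ is therefore at most $(0.53+\frac1{16})b^2=0.5925\,b^2$. Writing $x=b_0/b\in[0,1]$ and $y=S/b\ge0$, we obtain
\begin{align*}
\frac{4f_4-(b+S)^2}{b^2}&\le-0.4075+\frac4\pi x(1-x)+(\rho x-2)y-y^2\\
&\le-0.4075+\frac4\pi x(1-x)+\frac14\bigl((\rho x-2)_+\bigr)^2 .
\end{align*}
For $x\le2/\rho$, the last expression is at most $-0.4075+1/\pi<0$. On $[2/\rho,1]$ it is convex, since $\rho^2/4>4/\pi$, and at $x=1$ it is less than $-0.4075+1.273^2/4<-0.002$. Hence it is negative on all of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Call the rhombi and the cells \emph{tiles}. They are pairwise disjoint open convex polygons. Write $X\prec Y$ if some vertical line meets the tile $X$ below the tile $Y$. It is well known that this relation has no cycles~\cite{GY80}. Indeed, cycles of length two are excluded by convexity. In a shortest cycle, take a tile whose right end is leftmost. A vertical line just to the left of this end meets the tile, its predecessor and its successor, so the tile could be omitted from the cycle. We can therefore list the tiles so that $X$ comes before $Y$ whenever $X\prec Y$.

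For all but finitely many $x\in I$, we keep track of a \emph{current edge} that meets the vertical line at $x$. At the start it is the lowest such edge. We process the tiles in the order of the list. When we reach a tile, the current edges over its projection form its lower boundary, and we replace them there by its upper boundary. At the end, the current edge at $x$ is the highest one. Let $g(x)$ be the right-pointing unit vector along the current edge at $x$.

For right-pointing unit vectors $u,v$, let $\Psi(u,v)$ be $w(u,v)$, $0$ or $-w(u,v)$, according as the slope of $u$ is smaller than, equal to or larger than the slope of $v$. We follow the changes of
\[ \Phi=\iint_{x,x'\in I,\ x<x'}\Psi\bigl(g(x),g(x')\bigr)\,dx\,dx' . \]

Suppose that we process a rhombus $R$, with projection $J$. From left to right, its lower sides are $u,v$ and its upper sides are $v,u$, where $u$ has the smaller slope. The distribution of the values of $g$ on $J$ does not change, so neither does the total contribution of the pairs with at most one point in $J$. The contribution of the pairs inside $J$ changes from $\omega_\theta(R)$ to $-\omega_\theta(R)$. Thus $\Phi$ decreases by exactly $2\omega_\theta(R)$.

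Suppose next that we process a cell $C$. On an interval of length $\mu(C)$, the function $g$ changes from a constant $u$ to a constant $v$. The pairs inside this interval contribute $0$ both before and after. For every right-pointing unit vector $z$,
\[ |\Psi(u,z)-\Psi(v,z)|\le w(u,z)+w(v,z)\le1+w(u,v). \]
The second inequality is clear if $w(u,z)$ or $w(v,z)$ vanishes, and otherwise their sum is $2-|u-z|-|v-z|\le2-|u-v|$. As $\Psi$ is antisymmetric, it follows that $\Phi$ increases by at most $W\mu(C)(1+w(C))$. Altogether,
\[ 2\sum_R\omega_\theta(R)\le\Phi_{\mathrm{start}}-\Phi_{\mathrm{end}}+W\sum_Hc_\theta(H). \]

A lowest edge has the unbounded face below it, so it is a step $u_i$ with $\ip{u_i}\theta>0$, and it is lowest on a set of measure at most $\ip{u_i}\theta$. Hence $\Phi_{\mathrm{start}}\le\frac12\sum w(\psi_{ij})\ip{u_i}\theta\ip{u_j}\theta$, summed over the ordered pairs of right-pointing steps. In the same way, $-\Phi_{\mathrm{end}}$ is at most the corresponding sum over the ordered pairs of left-pointing steps. Adding the two bounds proves the lemma.
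\end{proof}

The main case of Lemma~\ref{lem:cost} is that of a pentagon. It rests on two consequences of the fact that an equilateral pentagon, unlike a rhombus, cannot be flat.

\begin{lemma}\label{lem:pentagon}
Let $z_1,\dots,z_5$ be unit vectors in the plane with sum zero.
\begin{enumerate}
\item[\rm(a)] For every unit vector $d$, we have $\sum_i\ip{z_i}d^2\le15/4$.
\item[\rm(b)] If the numbers $x_{ij}=x_{ji}\ge0$ satisfy $\sum_{j\ne i}x_{ij}\le1$ for each $i$, then
\[ \sum_{i<j}x_{ij}\,w(z_i,-z_j)\le1 . \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Regard the vectors as complex numbers, with $d=1$. Let $p_k=\sum_iz_i^k$, and let $\sigma_k$ be the $k$th elementary symmetric function of the $z_i$. Since $p_1=0$, Newton's identities give $p_2=-2\sigma_2$ and $p_3=3\sigma_3$. Since $|z_i|=1$, we have $\sigma_3=\sigma_5\overline{\sigma_2}$, and so $|p_3|=\frac32|p_2|$. Choose $\eta$ with $|\eta|=1$ and $|p_2+\eta p_3|=|p_2|+|p_3|$. Then
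\[ 10|p_2|=|4\eta p_2+4\eta^2p_3|=\Bigl|\sum_iz_i(1+2\eta z_i)^2\Bigr|\le\sum_i|1+2\eta z_i|^2=25 . \]
Therefore $\sum_i(\operatorname{Re}z_i)^2=\frac52+\frac12\operatorname{Re}p_2\le\frac{15}4$.

(b) Let $\Gamma$ be the graph on $\{1,\dots,5\}$ whose edges are the pairs $ij$ with $w(z_i,-z_j)>0$. We call this number, which equals $1-|z_i+z_j|$, the weight of the edge. The $x_{ij}$ with $ij\in E(\Gamma)$ form a point of the fractional matching polytope of $\Gamma$. By a theorem of Balinski~\cite{B65}, each vertex of this polytope is supported on a vertex-disjoint union of single edges, with value $1$, and odd cycles, with value $1/2$ on each edge. It suffices to consider these vertices.

A single edge has weight at most $1$. If $ij$ and $kl$ are disjoint edges, then $z_i+z_j+z_k+z_l$ is a unit vector. Hence $|z_i+z_j|+|z_k+z_l|\ge1$, and the two weights add up to at most $1$.

Now consider an odd cycle of $\Gamma$, say $1,2,\dots,r$. In the sequence $z_1,-z_2,z_3,\dots,z_r,-z_1$, the angles $\psi_1,\dots,\psi_r$ between consecutive vectors are smaller than $\pi/3$, and their sum is at least $\pi$. Thus $r=5$, and the cycle covers all vertices. By concavity, $2\sin(\psi_s/2)\ge3\psi_s/\pi$ for each $s$. The total weight of the cycle is therefore at most $5-3=2$, and half of this is at most $1$.
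\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let the sides of the convex hull of $G$ have lengths $\lambda_sb_0$ and unit directions $d_s$, where $\sum_s\lambda_s=1$. Then
\[ W=\frac{b_0}2\sum_s\lambda_s|\ip{d_s}\theta| . \]
In particular, $W\le b_0/2$ and $\E W=b_0/\pi$.

Let $H$ be the unbounded face. A vertical line that meets $G$ and avoids its vertices intersects $H$ in two rays and some number $r$ of segments, and the boundary walk crosses it $2r+2$ times. Hence the cells in $H$ have total width $\frac12\sum_i|\ip{u_i}\theta|-W$. The expectation of this nonnegative quantity is $(b-b_0)/\pi$, so $b_0\le b$. Since $W(1+w(C))\le b_0$ for every cell $C$, the bound for the unbounded face follows.

For a unit vector $z$, put $\tau(z)=\frac4{b_0}\E\bigl[W|\ip z\theta|\bigr]$. By \eqref{eq:abs},
\begin{equation}\label{eq:tau}
\tau(z)\le\frac2\pi+\Bigl(1-\frac2\pi\Bigr)\sum_s\lambda_s\ip z{d_s}^2\le1 .
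\end{equation}
Let $H$ be a bounded face whose boundary walk has steps $z_1,\dots,z_\ell$. Its cells have total width $\frac12\sum_i|\ip{z_i}\theta|$. If $\ell\ge6$, we only use that $w(C)\le1$, and get
\[ \frac4{b_0}\E[Wc_\theta(H)]\le\sum_{i=1}^\ell\tau(z_i)\le\ell\le3(\ell-4)\le\rho(\ell-4). \]

Suppose that $\ell=5$. Let $\mu_{ij}=\mu_{ij}(\theta)$ be the total width of the cells of $H$ that lie between its $i$th and $j$th sides, and let $x_{ij}=\frac4{b_0}\E[W\mu_{ij}]$. For such a cell $C$, one of $z_i,z_j$ points to the right and the other to the left, so $w(C)=w(z_i,-z_j)$. Moreover, $\sum_{j\ne i}\mu_{ij}=|\ip{z_i}\theta|$, and hence $\sum_{j\ne i}x_{ij}=\tau(z_i)\le1$. Now \eqref{eq:tau} and both parts of Lemma~\ref{lem:pentagon} give
\begin{align*}
\frac4{b_0}\E[Wc_\theta(H)]&=\frac12\sum_{i=1}^5\tau(z_i)+\sum_{i<j}x_{ij}\,w(z_i,-z_j)\\
&\le\frac12\Bigl(\frac{10}\pi+\frac{15}4\Bigl(1-\frac2\pi\Bigr)\Bigr)+1=\rho .\qedhere
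\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:area}]
We write $|\cdot|$ for area. Let $\Omega$ be the closure of the union of the bounded faces, and let $Q$ be the convex polygon obtained by putting the vectors $u_1,\dots,u_b$ end to end in counterclockwise order of their directions. It is a standard fact, used also in~\cite{LS24}, that such a rearrangement does not decrease the area. As $\Omega$ need not be a simple polygon, we include a proof. Translate $Q$ so that it contains the origin, let $h$ be its support function, and let $\nu_i$ be the unit normal on the right of $u_i$. Then $\sum_ih(\nu_i)=2|Q|$. Every side of $\Omega$ is one of the steps $u_i$ and has outer normal $\nu_i$. Hence, as $\varepsilon\to0^+$,
\[ |\Omega+\varepsilon Q|\le|\Omega|+\varepsilon\sum_ih(\nu_i)+O(\varepsilon^2)=|\Omega|+2\varepsilon|Q|+O(\varepsilon^2). \]
By the Brunn--Minkowski inequality, the left-hand side is at least $|\Omega|+2\varepsilon\sqrt{|\Omega||Q|}$. Thus $|\Omega|\le|Q|$.

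For almost every $\theta$, the chord between the leftmost and the rightmost vertex of $Q$ separates the right-pointing sides from the left-pointing ones. A convex polygon bounded by such a chord and a monotone chain of unit vectors has area $\frac12\sum\sin\psi_{ij}$, summed over the unordered pairs in the chain, as one sees by triangulating it from one end. So $|Q|=\frac14\sum\sin\psi_{ij}$, summed over the ordered pairs with $\ip{u_i}\theta\ip{u_j}\theta>0$. A given pair has this property with probability $1-\psi_{ij}/\pi$, and the lemma follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
First let $\psi\le\pi/3$, and put $t=2\sin(\psi/2)\in[0,1]$. Then $t\le\psi$, $w(\psi)=1-t$, $\cos\psi=1-t^2/2$, and
\[ t\Bigl(1-\frac{t^2}7\Bigr)\le\sin\psi=t\sqrt{1-\frac{t^2}4}\le t\Bigl(1-\frac{t^2}8\Bigr). \]
The left-hand side of \eqref{eq:below} is thus at least $1+t\bigl(\frac15-\frac12t+\frac{23}{70}t^2\bigr)$, and the quadratic in parentheses has negative discriminant. In \eqref{eq:above}, the right-hand side equals $1.05-0.135t^2-t^4/32$, while the left-hand side is at most
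\[ 1-t+\frac65t\Bigl(1-\frac t\pi\Bigr)\Bigl(1-\frac{t^2}8\Bigr)\le1+0.2t-0.38t^2-0.15t^3+0.05t^4 . \]
Since $t^4\le t^3$, the difference is at least $0.05-0.2t+0.2t^2=0.2(t-\frac12)^2\ge0$.

Now let $\psi\ge\pi/3$, so that $w(\psi)=0$. Then \eqref{eq:below} follows from $\frac65\cdot\frac{\sqrt3}2>1$. For \eqref{eq:above}, put $\varphi=\pi-\psi$. We have $3\varphi\le\sin\varphi+4\tan(\varphi/2)$, because both sides vanish at $0$ and the derivative of the right-hand side is $\cos\varphi+4/(1+\cos\varphi)\ge3$. Multiplying by $\frac2{5\pi}\sin\varphi$, we find
\[ \frac65\Bigl(1-\frac\psi\pi\Bigr)\sin\psi\le\frac2{5\pi}\bigl(\sin^2\psi+4(1+\cos\psi)\bigr)\le0.13\sin^2\psi+0.52(1+\cos\psi), \]
which is less than the right-hand side of \eqref{eq:above}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}

\begin{enumerate}
\item Theorem~\ref{thm:main} places every limit point of $(2n-e(n))/\sqrt n$ in the interval $[1,\sqrt{10/7}\,]$. We do not know whether the limit exists. The quadratic part of $N(j,k)$ is
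\[ 4jk+\tfrac12k^2+j^2=\tfrac7{10}(2j+k)^2-\tfrac15(k-3j)^2, \]
so no other choice of parameters in Proposition~\ref{prop:lower} improves the coefficient. Is it true that $e(n)=2n-\sqrt{10n/7}+O(1)$?

\item Our construction uses a face in which all sides but one form a monotone path of four edges. It depends on the presence of odd cycles, whereas the graphs giving the lower bound in~\eqref{eq:old} are bipartite. Does the conjecture of~\cite{GPST} hold for bipartite matchstick graphs?
\end{enumerate}

\end{document}
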